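\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Test modules and $F$-pure thresholds of arbitrary generic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
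Let $I$ be an unmixed ideal in a polynomial ring $R$ over a perfect field of characteristic $p>0$, and let $J\subseteq S$ be its generic link. We compute the parameter test submodule of $S/J$ for every reduced $I$, and obtain a necessary and sufficient condition for $F$-rationality. We also bound $\fpt(I)-\fpt(J)$ in terms of $p$ and the analytic spread. These results remove the hypotheses on reductions from a theorem of Ma, Page, R.G., Taylor and Zhang, at the cost of correction terms. Examples in every characteristic show that the corrections are needed. In particular, the $F$-pure threshold can drop under generic linkage, which answers a question of Li in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $I=(f_1,\dots,f_r)$ be an ideal of $R=k[x_1,\dots,x_n]$ that is unmixed of height $c\geq1$, meaning that every associated prime has height $c$. Adjoin a $c\times r$ matrix of variables to form $S=R[u_{ij}]$, and put $g_i=\sum_j u_{ij}f_j$. The ideal $J=(g_1,\dots,g_c):IS$ is the generic link of $I$, in the sense of Huneke and Ulrich \cite{HU85}.

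Chardin and Ulrich \cite{CU02} showed that generic linkage preserves rational and $F$-rational singularities of complete intersections. In characteristic zero, Niu \cite{Niu14} treated all reduced $I$. He proved that the Grauert--Riemenschneider canonical sheaf of $S/J$ is the extension of the multiplier ideal of $I^c$, and that $\lct(J)\geq\lct(I)$. Ishii and Niu \cite{IN16} obtained versions for general residual intersections. Our starting point is the following partial analogue in characteristic $p$.

\begin{theorem}[Theorem 1.2 in \cite{MPRTZ18}]\label{thm:old}
With the notation above, the following hold.
\begin{enumerate}
\item If $I$ is reduced and has a reduction with at most $c+1$ generators, then $\tau(\omega_{S/J})\cong\tau(I^c)\cdot(S/J)$.
\item If $I$ has a reduction with $c$ generators, then $\fpt(J)\geq\fpt(I)$, and $F$-purity of $(R,I^c)$ implies $F$-purity of $(S,J^c)$.
\end{enumerate}
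\end{theorem}

Li \cite[Question 1.2]{Li22} asked whether $\fpt(J)\geq\fpt(I)$ holds for all $I$, and expected that it does. As evidence, she proved that for an ideal defined in characteristic zero there is a constant $C$ with $\fpt(J_p)\geq\fpt(I_p)-C/p$ for $p\gg0$. Her constant involves the number of generators of $I^c$. Pandey \cite{Pan24} proved that $\fpt(J)=\fpt(I)=c$ when $I$ is homogeneous and contains $c$ forms with squarefree, pairwise coprime initial terms. The generic links of generic maximal minors and of generic height three Gorenstein ideals are strongly $F$-regular \cite{PT22,Pan24}.

Our main result needs no hypothesis on reductions. Let $\ell=\ell(I)$ be the largest analytic spread of $I$ at a maximal ideal. Then $c\leq\ell\leq n$, and every reduction of $I$ needs at least $\ell$ generators.

\begin{theorem}[Theorem \ref{thm:module}, Corollaries \ref{cor:effective} and \ref{cor:fpt}, Proposition \ref{prop:fpure}]\label{thm:main}
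Let $I$ be any unmixed ideal of height $c$, with generic link $J$.
\begin{enumerate}
\item There is a smallest nonzero ideal $K\subseteq R$ with $I^{c(p-1)}K\subseteq K^{[p]}$. It is denoted $\rho_c(I)$ and satisfies
\[\tau(I^{c+\delta})\subseteq\rho_c(I)\subseteq\tau(I^c),\qquad \delta=\frac{\max\{0,\ell-c-1\}}{p}.\]
If $I$ is reduced, then $\tau(\omega_{S/J})\cong\rho_c(I)\cdot(S/J)$.
\item $\fpt(J)\geq\fpt(I)-(\ell-c)/p$.
\item Suppose that $(R,I^c)$ is $F$-pure. If $\ell\leq c+1$, then $(S,J^c)$ is $F$-pure. If $\ell\leq c+p$ and $R/I$ is reduced and Cohen--Macaulay, then $S/J$ is $F$-rational.
\end{enumerate}
\end{theorem}

The correction terms vanish under the hypotheses of Theorem \ref{thm:old}, so that theorem is a special case. We prove part (1) more generally for the residual scheme of any number of generic combinations of the generators of any nonzero ideal. Our second result shows that each assertion of Theorem \ref{thm:old} is false for general $I$.

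\begin{theorem}[Theorems \ref{thm:exA}, \ref{thm:exB} and \ref{thm:exC}]\label{thm:sharp}
Let $k$ be algebraically closed of any characteristic $p>0$.
\begin{enumerate}
\item For every $c\geq2$ there is a Cohen--Macaulay prime ideal $I$ of height $c$, with $c+2$ generators, such that $\tau(\omega_{S/J})\not\cong\tau(I^c)\cdot(S/J)$.
\item For every $c\geq3$ there is a reduced Cohen--Macaulay ideal $I$ of height $c$, having a reduction with $c+1$ generators, such that $\fpt(J)<\fpt(I)$.
\item There is an unmixed squarefree monomial ideal $I$, of height $c=3p+1$, such that $(R,I^c)$ is $F$-pure, while $(S,J^c)$ is not $F$-pure and $S/J$ is not $F$-injective.
\end{enumerate}
\end{theorem}

So the numbers of generators allowed in Theorem \ref{thm:old}, for the isomorphism and for the inequality, are the best possible, and Li's question has a negative answer. The order $1/p$ of the error in Theorem \ref{thm:main}(2) cannot be improved either, even for the reductions of one curve in $\mathbb A^4$ (Remark \ref{rem:order}).

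Section 2 collects the facts about test ideals that we use and constructs the ideals $\rho_s(I)$. Section 3 computes the parameter test submodule and gives the criteria for $F$-rationality. Section 4 proves the bounds for $F$-pure thresholds. Section 5 contains the examples.

\section{Frobenius roots and test ideals}

Throughout, $q$ and $Q$ denote powers of $p$. For an ideal $K$ of an $F$-finite regular domain $A$, let $K^{[1/q]}$ be the smallest ideal $L$ with $K\subseteq L^{[q]}$. If $\phi$ generates $\Hom_A(F_*A,A)$ over $F_*A$, then $\phi(F_*K)=K^{[1/p]}$. Frobenius roots commute with sums, localization and adjoining variables, and they satisfy
\[(K^{[1/q]})^{[1/Q]}=K^{[1/qQ]},\qquad (L^{[q]}K)^{[1/q]}=L\,K^{[1/q]}.\]
See \cite[Section 2]{BMS08} and \cite[Section 3.2]{HTW20}.

\begin{definition}[{\it cf.} \cite{BMS08}, \cite{TW04}]
Let $I$ be a nonzero proper ideal of $R$ and let $t\geq0$. The \emph{test ideal} $\tau(I^t)$ is the stable value of the ascending chain $(I^{\lceil tq\rceil})^{[1/q]}$. The \emph{$F$-pure threshold} is $\fpt(I)=\sup\{t\mid\tau(I^t)=R\}$. For an integer $c$, the pair $(R,I^c)$ is \emph{$F$-pure} if $(I^{c(q-1)})^{[1/q]}=R$ for all $q\gg0$. This implies $\fpt(I)\geq c$.
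\end{definition}

\begin{definition}[{\it cf.} Definition 2.5 in \cite{MPRTZ18}]
Let $T$ be a domain of finite type over $k$, and let $\Phi\colon F_*\omega_T\to\omega_T$ be the trace of Frobenius. The \emph{parameter test submodule} $\tau(\omega_T)$ is the smallest nonzero $\Phi$-stable submodule of $\omega_T$. The ring $T$ is \emph{$F$-rational} when it is Cohen--Macaulay and $\tau(\omega_T)=\omega_T$.
\end{definition}

By local duality, $\Phi$ is surjective if $T$ is $F$-injective, and in particular if $T$ is $F$-pure. For Cohen--Macaulay $T$, surjectivity of $\Phi$ is equivalent to $F$-injectivity.

\begin{lemma}\label{lem:basic}
Let $I$ be a nonzero proper ideal of $R$ and let $t\geq0$.
\begin{enumerate}
\item $\tau(I^{t+\epsilon})=\tau(I^t)$ for all small $\epsilon>0$.
\item $\tau(I^t)^{[1/p]}=\tau(I^{t/p})$.
\item $I\tau(I^t)\subseteq\tau(I^{t+1})$, with equality if $t\geq\ell(I)-1$.
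\item If $I$ is unmixed of height $c$, then $\tau(I^c)\subseteq I$. In particular $\fpt(I)\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Corollary 2.16]{BMS08}, and (2) follows from the definition. Part (3) is the Skoda theorem of Hara and Takagi \cite{HT04}. Indeed, after extending $k$ to $\bar k$ and localizing at a maximal ideal, $I$ has a reduction with at most $\ell(I)$ generators, so \cite[Proposition 2.25 and Lemma 2.27]{BMS08} apply. Part (4) is \cite[(2.13.1)]{MPRTZ18}.
\end{proof}

\begin{remark}\label{rem:unit}
In an $F$-finite regular domain, a nonzero ideal $K$ with $K^{[1/p]}\subseteq K$ is the unit ideal, because $K\subseteq K^{[p]}\subseteq K^2$.
\end{remark}

Fix a nonzero proper ideal $I\subseteq R$ and an integer $s\geq1$. For an ideal $K\subseteq R$, set
\[\Psi_s(K)=(I^{s(p-1)}K)^{[1/p]}.\]
Call $K$ \emph{stable} if $\Psi_s(K)\subseteq K$, that is, if $I^{s(p-1)}K\subseteq K^{[p]}$. The smallest nonzero stable ideal is the test ideal of a Cartier algebra generated in degree one, so its existence is an instance of the theory in \cite{Sch11,Bli13}. We give a direct argument that also compares it with the usual test ideals.

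\begin{lemma}\label{lem:rho}
Put $\lambda=\max\{s,\ell(I)-1\}$ and $\rho_s(I)=\sum_{e\geq0}\Psi_s^e(I^\lambda)$. Then $\rho_s(I)$ is the smallest nonzero stable ideal, and
\[\tau\big(I^{s+(\lambda-s)/p}\big)\subseteq\rho_s(I)\subseteq\tau(I^s).\]
Moreover, for every $e\geq1$,
\begin{equation}\label{eq:upper}
\rho_s(I)\subseteq\Psi_s^e(R)=\Big(\prod_{i=0}^{e-1}\big(I^{s(p-1)}\big)^{[p^i]}\Big)^{[1/p^e]}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(2) and (3),
\begin{equation}\label{eq:contract}
\Psi_s(\tau(I^t))\subseteq\tau\big(I^{s+(t-s)/p}\big),\quad\text{with equality if }t\geq\ell(I)-1.
\end{equation}
In particular, $\tau(I^s)$ is a nonzero stable ideal.

Let $K$ be any nonzero stable ideal. Remark \ref{rem:unit} gives $K_f=R_f$ for every nonzero $f\in I$, so $K$ contains a power of $I$. By Lemma \ref{lem:basic}(3), it contains $\tau(I^t)$ for $t\gg0$. Choose $t_0>\lambda$ with $\tau(I^{t_0})=\tau(I^\lambda)$, and set $t_e=s+p^e(t_0-s)$. Then $t_e\to\infty$, and \eqref{eq:contract} gives $\Psi_s^e(\tau(I^{t_e}))=\tau(I^{t_0})$. Hence
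\[I^\lambda\subseteq\tau(I^\lambda)\subseteq K.\]
It follows that $\rho_s(I)\subseteq K$. Since $\rho_s(I)$ is nonzero and stable, it is the smallest such ideal. Applying $\Psi_s$ to the inclusion $\tau(I^\lambda)\subseteq\rho_s(I)$ gives the lower bound.

Finally, $\Psi_s(\rho_s(I))$ is nonzero and stable, so it equals $\rho_s(I)$. Thus $\rho_s(I)=\Psi_s^e(\rho_s(I))\subseteq\Psi_s^e(R)$. The formula for $\Psi_s^e(R)$ follows by induction from the rules for Frobenius roots.
\end{proof}

One can therefore compute $\rho_s(I)$ in finitely many steps: start with $K=I^\lambda$, and replace $K$ by $K+\Psi_s(K)$ until it does not change.

\section{Parameter test submodules under generic linkage}

We work in a setting that includes generic links of reduced ideals.

\begin{definition}\label{def:setup}
Let $I=(f_1,\dots,f_r)$ be any nonzero proper ideal of $R$ and let $s\geq1$. Put $S=R[u_{ij}]_{s\times r}$, and set
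\[g_i=\sum_{j=1}^ru_{ij}f_j,\qquad \fa=(g_1,\dots,g_s),\qquad g=g_1\cdots g_s,\qquad T=S/(\fa:(IS)^\infty).\]
\end{definition}

\begin{remark}\label{rem:setup}
Let $f=f_j$ be a nonzero generator. Solving $g_i=0$ for $u_{ij}$ shows that $(S/\fa)_f$ is a polynomial ring over $R_f$. So $\fa S_f\cap S$ is a prime ideal meeting $R$ in zero. It is the contraction of $\fa(R\setminus0)^{-1}S$, so it does not depend on $j$, and therefore it equals $\fa:(IS)^\infty$. Thus $T$ is a domain and $T_f=(S/\fa)_f$ is regular.

The ring $T$ is graded by degree in the $u_{ij}$, with $T_0=R$. Hence every ideal $K\subseteq R$ satisfies
\begin{equation}\label{eq:faithful}
KT\cap R=K\qquad\text{and}\qquad KT\otimes_T(T/T_+)\cong K.
\end{equation}

Since $T_f$ is cut out in $S_f$ by the regular sequence $g_1,\dots,g_s$, adjunction identifies $(\omega_T)_f$ with $T_f$. The trace becomes
\begin{equation}\label{eq:trace}
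\Phi(F_*h)=\Tr_S(F_*(g^{p-1}h)),
\end{equation}
where $\Tr_S$ is the trace of the polynomial ring. This map generates $\Hom_{T_f}(F_*T_f,T_f)$; see \cite{Fed83} and \cite[Example 2.2]{MPRTZ18}. As $\omega_T$ is torsion-free, we regard it as a submodule of $T_f$.

Suppose now that $I$ is reduced and unmixed of height $c=s$. Then the generic link $J$ is prime \cite[Proposition 2.6]{HU85}, and $\fa:J=IS$ and $IS\cap J=\fa$. So $T=S/J$. As in the proof of \cite[Theorem 3.3]{MPRTZ18}, the module $\omega_T=(\fa:J)/\fa$ is identified with the ideal $IT$.
\end{remark}

\begin{theorem}\label{thm:module}
In the setting of Definition \ref{def:setup}, we have $\tau(\omega_T)=\rho_s(I)\,T$. Consequently
\[\tau(I^{s+\delta})\,T\subseteq\tau(\omega_T)\subseteq\tau(I^s)\,T,\qquad\delta=\frac{\max\{0,\ell(I)-s-1\}}{p}.\]
\end{theorem}

For generic links, the upper bound is \cite[Theorem 3.3(1)]{MPRTZ18}. The proof there expands $g^{q-1}$ for all $q$, and the vanishing of multinomial coefficients is the obstacle to equality. We only expand powers $g_i^a$ with $a<p$, where no coefficient vanishes. This observation also underlies the Frobenius powers of \cite{HTW20} and their use in \cite{Li22}.

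\begin{lemma}\label{lem:digit}
Let $K\subseteq R$ be an ideal and let $0\leq a_1,\dots,a_s\leq p-1$. Then
\[(g_1^{a_1}\cdots g_s^{a_s}KS)^{[1/p]}=(I^{a_1+\dots+a_s}K)^{[1/p]}S.\]
\end{lemma}

\begin{proof}
Write $a=\sum_ia_i$. We have
\[g_1^{a_1}\cdots g_s^{a_s}=\sum_\alpha\gamma_\alpha\,u^\alpha\prod_{j=1}^rf_j^{\alpha_{1j}+\dots+\alpha_{sj}},\]
where $\alpha$ runs over the nonnegative integer matrices with row sums $a_1,\dots,a_s$. Each $\gamma_\alpha$ is a product of multinomial coefficients, and it is nonzero in $k$ because $a_i<p$. The monomials $u^\alpha$ are distinct and have all exponents less than $p$.

By \cite[Proposition 2.5]{BMS08}, the root of an ideal is generated by the $p$-th roots of the coordinates of its generators in the monomial basis of $S$ over $S^p$. So for $h\in K$, the root of $(g_1^{a_1}\cdots g_s^{a_s}h)$ is the sum over $\alpha$ of the ideals $(h\prod_jf_j^{\sum_i\alpha_{ij}})^{[1/p]}S$. Every vector in $\mathbb N^r$ with sum $a$ is the vector of column sums of some $\alpha$. Hence the products of the $f_j$ that occur generate $I^a$.
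\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
By \eqref{eq:trace} and Lemma \ref{lem:digit}, every ideal $K\subseteq R$ satisfies
\begin{equation}\label{eq:descend}
\Phi(F_*(KT))=\Psi_s(K)\,T.
\end{equation}
In particular, $T$ and $\rho_s(I)T$ are nonzero $\Phi$-stable submodules of $T_f$.

Let $N=\tau(\omega_T)\cap T$. This is a nonzero $\Phi$-stable ideal of $T$. Since $T_f$ is regular and $\Phi$ is a generator there, Remark \ref{rem:unit} gives $N_f=T_f$. So $K=N\cap R$ contains a power of $f$ and is nonzero. By \eqref{eq:descend}, $\Psi_s(K)\subseteq N\cap R=K$. Hence $\rho_s(I)\subseteq K$, and so $\rho_s(I)T\subseteq\tau(\omega_T)$.

Thus $\rho_s(I)T$ is a nonzero $\Phi$-stable submodule of $\tau(\omega_T)$, and the two are equal by minimality. The last assertion follows from Lemma \ref{lem:rho}.
\end{proof}

In the next two corollaries, $I$ is reduced and unmixed of height $c$, and $J$ is its generic link.

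\begin{corollary}\label{cor:criteria}
The ring $S/J$ is $F$-rational if and only if $R/I$ is Cohen--Macaulay and $\rho_c(I)=I$. The trace of Frobenius on $\omega_{S/J}$ is surjective if and only if $(I^{c(p-1)+1})^{[1/p]}=I$. When $R/I$ is Cohen--Macaulay, this last equality is equivalent to $F$-injectivity of $S/J$.
\end{corollary}

\begin{proof}
By \cite[Proposition 1.3]{PS74}, $S/J$ is Cohen--Macaulay exactly when $R/I$ is. We have $\omega_T=IT$, $\tau(\omega_T)=\rho_c(I)T$ and $\Phi(F_*\omega_T)=\Psi_c(I)T$. Now contract to $R$ using \eqref{eq:faithful}.
\end{proof}

\begin{corollary}\label{cor:effective}
Suppose that $R/I$ is Cohen--Macaulay, and let $\delta=\max\{0,\ell(I)-c-1\}/p$. If $\fpt(I)>c-1+\delta$, then $S/J$ is $F$-rational. This applies if $(R,I^c)$ is $F$-pure and $p\geq\ell(I)-c$, and hence if $(R,I^c)$ is $F$-pure and $p\geq\dim R/I$.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:basic} and \ref{lem:rho} give
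\[I=I\tau(I^{c-1+\delta})\subseteq\tau(I^{c+\delta})\subseteq\rho_c(I)\subseteq\tau(I^c)\subseteq I,\]
so Corollary \ref{cor:criteria} applies. For the last statement, note that $p\geq\ell(I)-c$ gives $\delta<1$, and that $\ell(I)-c\leq n-c=\dim R/I$.
\end{proof}

\section{$F$-pure thresholds under generic linkage}

In this section $I$ is unmixed of height $c$, but not necessarily reduced. We write $\ell=\ell(I)$ and take $s=c$ in Definition \ref{def:setup}, so that $\fa\subseteq J=\fa:IS$.

\begin{theorem}\label{thm:testideals}
For every real number $0\leq t<c$, we have
\[\tau\big(I^{t+(\ell-c)/p}\big)S\subseteq\tau(\fa^t)\subseteq\tau(J^t).\]
\end{theorem}

\begin{proof}
The second inclusion is clear. For the first, we show by induction on $q=1,p,p^2,\dots$ that
\begin{equation}\label{eq:induction}
\tau\Big(I^{\frac{m+c-1}{q}+\frac{\ell-c}{p}}\Big)S\subseteq(\fa^m)^{[1/q]}\qquad\text{for all integers }0\leq m\leq c(q-1).
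\end{equation}
If $q=1$, then $m=0$ and the right side is $S$.

Assume \eqref{eq:induction} for $q$, and let $0\leq m\leq c(pq-1)$. Let $a\geq0$ be the least integer such that $m'=m-aq\leq c(q-1)$. Then $a\leq c(p-1)$. If $a>0$, minimality gives $m'\geq(c-1)(q-1)$. In either case $m'\geq0$. Put
\[t'=\frac{m'+c-1}{q}+\ell-c.\]
Since $\ell-c\geq(\ell-c)/p$, the induction hypothesis gives $\tau(I^{t'})S\subseteq(\fa^{m'})^{[1/q]}$. Write $a$ as a sum of $c$ integers between $0$ and $p-1$. By Lemma \ref{lem:digit},
\[(\fa^m)^{[1/pq]}\supseteq\big((\fa^a)^{[q]}\fa^{m'}\big)^{[1/pq]}=\big(\fa^a(\fa^{m'})^{[1/q]}\big)^{[1/p]}\supseteq\big(I^a\tau(I^{t'})\big)^{[1/p]}S.\]
If $a>0$, then $t'\geq\ell-1$, so $I^a\tau(I^{t'})=\tau(I^{a+t'})$ by Lemma \ref{lem:basic}(3). This equality is trivial if $a=0$. The last ideal in the display is therefore $\tau(I^{(a+t')/p})S$, and
\[\frac{a+t'}{p}=\frac{m+c-1}{pq}+\frac{\ell-c}{p}.\]
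This proves \eqref{eq:induction}.

Given $t<c$, take $m=\lceil tq\rceil$ with $q\gg0$. Then $m\leq c(q-1)$, and $(m+c-1)/q$ tends to $t$ from above. Lemma \ref{lem:basic}(1) completes the proof.
\end{proof}

\begin{corollary}\label{cor:fpt}
For every integer $e\geq0$,
\[\fpt(J)\geq\min\Big\{\frac{c}{p^e},\ \fpt(I)-\frac{\ell-c}{p^{e+1}}\Big\}.\]
In particular, $\fpt(J)\geq\fpt(I)-(\ell-c)/p$.
\end{corollary}

\begin{proof}
Let $t\geq0$ be less than the minimum. Apply Theorem \ref{thm:testideals} to $p^et$ and take $p^e$-th roots. This gives $\tau(J^t)\supseteq\tau(I^{t+(\ell-c)/p^{e+1}})S=S$. For the last statement, take $e=0$ and use $\fpt(I)\leq c$.
\end{proof}

\begin{remark}
Let $e\geq0$ be least with $p^{e+1}\fpt(I)\geq\ell$. Then both entries of the minimum are at least $\frac c\ell\fpt(I)$. So Corollary \ref{cor:fpt} also contains the multiplicative bounds of \cite[Corollary 4.4]{MPRTZ18}.
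\end{remark}

The inequality $\fpt(J)\geq\fpt(I)$ can fail when $\ell=c+1$, as Theorem \ref{thm:exB} will show. Nevertheless, $F$-purity of the pair is preserved in that case.

\begin{proposition}\label{prop:fpure}
If $\ell\leq c+1$ and $(R,I^c)$ is $F$-pure, then $(S,J^c)$ is $F$-pure.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(3) and (4), $\tau(I^{cp-1})=I^{cp-1-c}\tau(I^c)\subseteq I^{c(p-1)}$. Taking roots gives $R=\tau(I^{c-1/p})\subseteq(I^{c(p-1)})^{[1/p]}$. Hence $(g^{p-1})^{[1/p]}=S$ by Lemma \ref{lem:digit}. Since $g^{pq-1}=(g^{q-1})^pg^{p-1}$, induction gives $(g^{q-1})^{[1/q]}=S$ for all $q$. Finally, $g^{q-1}\in J^{c(q-1)}$.
\end{proof}

\section{Counterexamples under generic linkage}

In this section $k$ is algebraically closed, of arbitrary characteristic $p>0$. We treat the three assertions of Theorem \ref{thm:old} in order, beginning with the formula for the parameter test submodule.

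\begin{theorem}\label{thm:exA}
For every $c\geq2$ there is a prime ideal $I$ of height $c$, generated by $c+2$ elements, such that $R/I$ is Cohen--Macaulay and $\tau(\omega_{S/J})\not\cong\tau(I^c)\cdot(S/J)$.
\end{theorem}

\begin{proof}
Let $Y$ and $Y'$ be $3\times4$ matrices of variables, and let
\[R=k[x_0,x_1,x_2,x_3,z_1,z_2,Y,Y',w_1,\dots,w_{c-2}].\]
Put $q=p^4$ and $y=x_0^{2p}$, and set
\[M=\begin{pmatrix}y&0&0&x_1^p\\0&y&0&x_2^p\\0&0&y&x_3^p\end{pmatrix}+z_1^qY+z_2^qY',\qquad I=I_3(M)+(w_1,\dots,w_{c-2}).\]

After inverting $z_1$, the matrix $M$ is generic, so $I_3(M)R_{z_1}$ is prime of height two. The same holds in $R/(z_1)$ after inverting $z_2$. A prime containing $I_3(M)+(z_1,z_2)$ also contains $x_0$. Hence $I_3(M)+(z_1)$ has height at least three. Every minimal prime of $I_3(M)$ has height at most two, so none contains $z_1$. Thus $I_3(M)$ has height two, and it is perfect by the Hilbert--Burch theorem. It follows that $z_1$ is a nonzerodivisor modulo $I_3(M)$, so $I_3(M)$ is prime. Therefore $I$ is a Cohen--Macaulay prime of height $c$ with $c+2$ generators.

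Modulo $(z_1^q,z_2^q)$, the ideal $I$ agrees with
\[I_0=(y^3,\ y^2x_1^p,\ y^2x_2^p,\ y^2x_3^p,\ w_1,\dots,w_{c-2}).\]
Let $\fq$ be generated by $x_0^{12p-5}$ and all the variables other than $x_0$. We show that $\fq$ contains $\rho_c(I)$ but not $\tau(I^c)$.

By \eqref{eq:upper} with $e=4$, the first claim follows if $\fq^{[q]}$ contains every monomial $\mu=\mu_0\mu_1^p\mu_2^{p^2}\mu_3^{p^3}$, where each $\mu_i$ is a product of $c(p-1)$ generators of $I_0$. Suppose that $\mu\notin\fq^{[q]}$. Of its $c(q-1)$ factors, at most $(c-2)(q-1)$ are among the $w_j$. So at least $2(q-1)$ of them are divisible by $y^2$. Moreover, $\mu_3$ has no factor $y^2x_i^p$, and at most $(c-2)(p-1)$ of its factors are among the $w_j$. So at least $2(p-1)p^3$ factors of $\mu$ equal $y^3$. The exponent of $x_0$ in $\mu$ is therefore at least
\[2p\big(4(q-1)+2(p-1)p^3\big)=(12p-4)q-8p\geq(12p-5)q,\]
which is a contradiction.

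For the second claim, let $Q>6p(c-1)$. The monomial
\[(w_1\cdots w_{c-2})^{Q-1}\,(y^3)^{2Q-3Q/p+c+1}\prod_{i=1}^3(y^2x_i^p)^{Q/p-1}\]
lies in $I_0^{cQ}$. Its exponent in $x_0$ is $(12p-6)Q+6p(c-1)<(12p-5)Q$, and its other exponents are less than $Q$. So it is not in $\fq^{[Q]}$. The substitution $z_1=z_2=0$ maps $\fq^{[Q]}$ into itself and sends the generators of $I$ to those of $I_0$, up to sign. Hence $I^{cQ}\not\subseteq\fq^{[Q]}$, and $\tau(I^c)\not\subseteq\fq$.

Thus $\rho_c(I)\neq\tau(I^c)$. If their extensions to $S/J$ were isomorphic, then by \eqref{eq:faithful} they would be isomorphic $R$-modules. Both contain a power of $I$, and isomorphic ideals of height at least two in a unique factorization domain are equal. So the extensions are not isomorphic, and Theorem \ref{thm:module} completes the proof.
\end{proof}

We turn to Li's question.

\begin{theorem}\label{thm:exB}
Let $c\geq3$ and $m\geq2$. Put $n=c+1$, $b=cm-1$ and $d=nm-1$. There is a reduced Cohen--Macaulay ideal $I\subseteq R=k[x_1,\dots,x_n]$ of height $c$, with $\fpt(I)=n/d$, that has the following property. If $q$ is a power of $p$ such that
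\begin{equation}\label{eq:arith}
0<d\lceil q/d\rceil-q<d/n,
\end{equation}
then the generic link of $I$ satisfies
\[\fpt(J)\leq\frac nd-\frac1{bd(d+1)q}.\]
For every $p$ and $c$ there are $m$ and $q$ satisfying \eqref{eq:arith}.
\end{theorem}

Every ideal of $R$ has a reduction with $n$ generators \cite{Lyu86}, so this gives Theorem \ref{thm:sharp}(2). We first construct $I$, by a variant of Hartshorne's lifting of monomial ideals to reduced ideals \cite{Har66}. Set
\[\m=(x_1,\dots,x_n),\qquad\mu_j=(x_1\cdots x_n)^m/x_j,\qquad\fb=(\mu_1,\dots,\mu_n).\]

\begin{lemma}\label{lem:curve}
There is a reduced Cohen--Macaulay ideal $I\subseteq R$ of height $c$ such that $\fpt(I)=n/d$ and $J\subseteq\fa'+\m^{d+1}S$, for some ideal $\fa'\subseteq\fb S$ generated by $c$ elements.
\end{lemma}

\begin{proof}
\emph{Step 1: a monomial ideal.} Let $L=\bigcap_{i=1}^n(x_j\mid j\neq i)^b$. Then $R/L$ is Cohen--Macaulay of dimension one. A monomial $x^a$ lies in $L$ exactly when $|a|-a_i\geq b$ for all $i$. Adding these inequalities gives $|a|\geq nb/c=nm-n/c$, so $|a|\geq d$. If $|a|=d$, the inequalities say that $a_i\leq d-b=m$ for all $i$, so $x^a$ is one of the $\mu_j$. Thus the minimal generators of $L$ are the $\mu_j$ and some monomials of degree greater than $d$. All their exponents are at most $b$.

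In degree $D\geq2b-1$, a monomial violates at most one of the $n$ inequalities, and each inequality is violated by $\binom{b-1+c}{c}$ monomials. So the Hilbert function of $R/L$ is constant from degree $2b-1$ on, and its $h$-polynomial has degree at most $2b-1$. Since $R/L$ is Cohen--Macaulay, the last module in its minimal free resolution is generated in degrees at most $2b-1+c$.

Let $\tilde L\subseteq P=k[x_{ij}\mid1\leq i\leq n,\ 1\leq j\leq b]$ be the polarization of $L$, obtained by replacing $x_i^a$ by $x_{i1}\cdots x_{ia}$ in the minimal generators. It is a perfect squarefree monomial ideal of height $c$, with the same graded Betti numbers as $L$ \cite[Corollary 1.6.3]{HH11}. Let $G_\bullet$ be the minimal graded free resolution of $P/\tilde L$.

\emph{Step 2: the ideal $I$.} Choose distinct $\xi_1,\dots,\xi_b\in k$, put $v=x_1+\dots+x_n$, and define
\[\pi\colon P\to R,\quad x_{ij}\mapsto x_i-\xi_jv^2,\qquad I=\pi(\tilde L)R.\]
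Then $I\subseteq\fb+\m^{d+1}$, and $I+(v)=L+(v)$ is $\m$-primary.

Let $\n\neq\m$ be a maximal ideal containing $I$, so that $v\notin\n$. With $y_i=x_i/v^2$ we have $\sum_iy_i=1/v$, so $R_v$ is a localization of $k[y_1,\dots,y_n]$. Thus the elements $y_i-y_i(\n)$ form a regular system of parameters of $R_\n$. Each $\pi(x_{ij})=v^2(y_i-\xi_j)$ is either a unit of $R_\n$ or a unit times the $i$-th parameter. For each $i$, the second case occurs for at most one $j$. Hence $IR_\n$ is generated by squarefree monomials in the parameters, and it is radical. A prime of $R_\n$ containing $I$ contains the images of $c$ distinct variables $x_{ij}$, so it has height at least $c$.

It follows that $I$ has grade at least $c$. The resolution of a perfect module remains a resolution under a base change that does not lower the grade \cite[Theorem 3.5]{BV88}. So $G_\bullet\otimes_PR$ resolves $R/I$, and $R/I$ is Cohen--Macaulay of pure dimension one. Since it is reduced away from $\m$, it is reduced.

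\emph{Step 3: the threshold of $I$.} Let $H\in I^n$ be the product of the images of the polarizations of $\mu_1,\dots,\mu_n$. Since $\mu_1\cdots\mu_n=(x_1\cdots x_n)^d$, the element $H$ is a product of factors $x_i-\xi_jv^2$, with $d$ factors for each $i$. Its lowest form at $\m$ is $(x_1\cdots x_n)^d$. At any other maximal ideal containing $I$, it is a unit times a monomial in the parameters with exponents at most $d$. So $H^{\lfloor(Q-1)/d\rfloor}\notin\n^{[Q]}$ for every $Q$ and every maximal ideal $\n\supseteq I$. This gives $\fpt(I)\geq n/d$. Equality holds because $I\subseteq\m^d$.

\emph{Step 4: the link.} Let $\alpha\colon K_\bullet(g_1,\dots,g_c;S)\to G_\bullet\otimes_PS$ be any map from the Koszul complex lifting $S/\fa\to S/IS$. The induced map
\[\Ext^c_S(S/IS,S)\to\Ext^c_S(S/\fa,S)=S/\fa\]
has image $(\fa:IS)/\fa=J/\fa$. Since $G_\bullet$ has length $c$, the ideal $J$ is generated by $\fa$ and the entries of $\alpha_c$, as in \cite{PS74}.

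We choose $\alpha$ as follows. Let $E_\bullet$ be the Koszul complex on the monomial generators of $\tilde L$, and let $\beta\colon E_\bullet\to G_\bullet$ be a graded map lifting the identity of $P/\tilde L$. Expressing the $g_i$ in terms of the images of these generators gives a map $K_\bullet(g_1,\dots,g_c;S)\to E_\bullet\otimes_PS$. Let $\alpha$ be its composite with $\beta\otimes S$. The module $E_c$ is generated in degrees at least $cd$. So every nonzero entry of $\beta_c$ is homogeneous of degree at least
\[cd-(2b-1+c)=(d+1)+(c-3)(d-1)+(2m-3)\geq d+1.\]
Since $\pi$ maps the variables into $\m$, we conclude that $J\subseteq\fa+\m^{d+1}S$. Finally, each $g_i$ is congruent modulo $\m^{d+1}S$ to an element $g_i'\in\fb S$. Take $\fa'=(g_1',\dots,g_c')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exB}]
Let $I$ be as in Lemma \ref{lem:curve}. Put $h=\lceil q/d\rceil$ and $\varepsilon=hd-q$, so that $\varepsilon\geq1$ and $n\varepsilon\leq d-1$.

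Suppose that $\tau(J^t)=S$. For $Q\gg0$ and $M=\lceil tqQ\rceil$, we have $J^M\not\subseteq\m^{[qQ]}S$. Hence there is an integer $0\leq A\leq M$ with
\[(\fa')^A\,\m^{(d+1)(M-A)}\not\subseteq\m^{[qQ]}S.\]
Comparing degrees in the $x_i$ gives $dA+(d+1)(M-A)\leq nqQ$, that is,
\begin{equation}\label{eq:degree}
(d+1)M\leq nqQ+A.
\end{equation}
We claim that
\begin{equation}\label{eq:A}
\frac AQ\leq\frac{nq}{d}-\frac1{bd}.
\end{equation}
This holds if $A\leq(nh-1)Q$, because $nh-1=(nq+n\varepsilon-d)/d\leq(nq-1)/d$.

Suppose instead that $A>(nh-1)Q=(n(h-1)+c)Q$. If nonnegative integers $a_1,\dots,a_c$ have sum $A$, then $\sum_i\lfloor a_i/Q\rfloor>A/Q-c>n(h-1)$. Since $\fa'$ has $c$ generators, it follows that
\[(\fa')^A\subseteq(\fb^{[Q]})^N\,\fb^{A-NQ}S,\qquad N=n(h-1)+1.\]
In a product of $N$ of the $n$ elements $\mu_j^Q$, one of them occurs at least $h$ times. So there is a monomial $\mu_1^{e_1}\cdots\mu_n^{e_n}\notin\m^{[qQ]}$ with $\sum_ie_i=A$ and with $e_j\geq hQ$ for some $j$. In the $c$ variables other than $x_j$, the degree of $\mu_j$ is $b+1$, and the degree of every other $\mu_i$ is $b$. Therefore $bA+hQ\leq cqQ$. Using $cd-1=nb$, we obtain
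\[\frac AQ\leq\frac{cq-h}{b}=\frac{nq}{d}-\frac{\varepsilon}{bd}.\]
This proves \eqref{eq:A}. Combining it with \eqref{eq:degree} gives $(d+1)t\leq n+n/d-1/(bdq)$, which is the stated bound.

For the last assertion, take $q>n^2$, and let $d$ be the least integer greater than $q$ with $d\equiv-1\pmod n$. Then $m=(d+1)/n\geq2$ and $0<d-q\leq n<d/n$.
\end{proof}

\begin{remark}\label{rem:order}
Take $c=3$, $m=2$ and $\xi_j=j$, so that $b=5$, $d=7$ and the generators of $I$ have integer coefficients. Condition \eqref{eq:arith} holds with $q=p$ for every prime $p\equiv6\pmod7$. For these infinitely many primes, the resulting curve in $\mathbb A^4$ satisfies
\[\frac1{280p}\leq\fpt(I)-\fpt(J)\leq\frac1p.\]
\end{remark}

Finally, we show that $F$-purity of the pair can be lost.

\begin{theorem}\label{thm:exC}
There is an unmixed squarefree monomial ideal $I$ of height $c=3p+1$ such that $(R,I^c)$ is $F$-pure, but $S/J$ is not $F$-injective and $\fpt(J)\leq c-1/p$. In particular, $(S,J^c)$ is not $F$-pure.
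\end{theorem}

The proof rests on the following construction. Its combinatorial step is a variant of the equality case of the Erd\H{o}s--Ko--Rado theorem, and we prove it directly.

\begin{lemma}\label{lem:blocks}
There is an unmixed squarefree monomial ideal $L$ of height $3$ with the following properties, where $X$ is the product of all the variables and $\m$ is the ideal they generate.
\begin{enumerate}
\item $X^{q-1}\in L^{3(q-1)}$ for every $q\geq p^2$.
\item $L^{3(p-1)}\subseteq\m^{[p]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\Omega_1\sqcup\Omega_2$, where $|\Omega_1|=3p$ and $|\Omega_2|=3(p+1)$. A \emph{block} is a subset of $\Omega$ with $p$ elements in $\Omega_1$ and $p+1$ elements in $\Omega_2$. By a \emph{partition} we mean a partition of $\Omega$ into three blocks. Take one variable $x_B$ for each block $B$, and let
\[L=\bigcap_{\text{partitions }\{B_1,B_2,B_3\}}(x_{B_1},x_{B_2},x_{B_3}).\]

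For $a\in\Omega$, the monomial $h_a=\prod_{B\ni a}x_B$ lies in $L$. Multiplying the $h_a$ over $\Omega_1$, and over $\Omega_2$, gives $X^p\in L^{3p}$ and $X^{p+1}\in L^{3(p+1)}$. Since $q-1=(q/p-p)p+(p-1)(p+1)$, part (1) follows.

Suppose that (2) fails. Then some product of $3(p-1)$ monomials of $L$ divides $X^{p-1}$. In the three variables of any partition, each of these monomials has degree at least one, while $X^{p-1}$ has degree $3(p-1)$. So the product equals $X^{p-1}$, and each factor $\prod_Bx_B^{\chi(B)}$ satisfies
\begin{equation}\label{eq:exact}
\chi(B_1)+\chi(B_2)+\chi(B_3)=1\quad\text{for every partition}.
\end{equation}
We show that such a factor is one of the $h_a$.

Fix distinct $a,a'$ in the same $\Omega_i$. Let $\mathcal Z$ be the family of sets $Z\subseteq\Omega\setminus\{a,a'\}$ such that $Z\cup\{a\}$ is a block, and put
\[\Delta(Z)=\chi(Z\cup\{a\})-\chi(Z\cup\{a'\}).\]
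Let $Z,Z'\in\mathcal Z$ be disjoint. The blocks $Z\cup\{a\}$ and $Z'\cup\{a'\}$ belong to a partition, and exchanging $a$ with $a'$ gives another partition with the same third block. So \eqref{eq:exact} gives $\Delta(Z)=\Delta(Z')$.

If two members of $\mathcal Z$ differ by the exchange of one element, then some member of $\mathcal Z$ is disjoint from both. Indeed, if $\Omega_i$ has size $3e$, at least $2e-2\geq e-1$ of its elements remain available. If the other part has size $3e'$, at least $2e'-1\geq e'$ of its elements remain available. Such exchanges connect $\mathcal Z$, so $\Delta$ is constant.

By \eqref{eq:exact}, $\chi$ takes exactly the values $0$ and $1$. Since exchanges also connect the blocks, we can choose $a,a'$ with $\Delta=1$. Then $\chi(B)=1$ whenever $a\in B$ and $a'\notin B$. A block $B$ with $a\notin B$ belongs to a partition that separates $a$ from $a'$, so $\chi(B)=0$. Now \eqref{eq:exact} forces $\chi(B)=1$ for every $B\ni a$. Thus the factor is $h_a$.

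We have shown that $X^{p-1}=\prod_ah_a^{n_a}$ with integers $n_a\geq0$. That is, $\sum_{a\in B}n_a=p-1$ for every block $B$. Exchanging elements shows that $n_a$ is constant on each $\Omega_i$. So $p-1$ is a nonnegative integer combination of $p$ and $p+1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exC}]
Take copies $L_1,\dots,L_p$ of $L$ in disjoint sets of variables, and one more variable $z$. Let
\[I=L_1+\dots+L_p+(z).\]
This is an unmixed squarefree monomial ideal of height $c=3p+1$. By Lemma \ref{lem:blocks}(1), the $(q-1)$-st power of the product of all the variables lies in $I^{c(q-1)}$ for every $q\geq p^2$. Hence $(R,I^c)$ is $F$-pure.

Let $\fq$ be generated by $z^2$ and all the variables other than $z$. Consider a product of generators of $I$ that is not in $\fq^{[p]}$. By Lemma \ref{lem:blocks}(2), it has at most $3(p-1)-1$ factors from each $L_i$. It also has at most $2p-1$ factors equal to $z$. So the number of its factors is at most
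\[p(3p-4)+2p-1=c(p-1).\]
Thus $(I^{c(p-1)+1})^{[1/p]}\subseteq\fq$, whereas $z\in I\setminus\fq$. By Corollary \ref{cor:criteria}, the trace on $\omega_{S/J}$ is not surjective. So $S/J$ is neither $F$-injective nor $F$-pure.

By Fedder's criterion \cite{Fed83}, the failure of $F$-purity means that $(J^{[p]}:J)^{[1/p]}\neq S$. Lemma \ref{lem:basic}, applied to $J$, gives
\[J\tau(J^{cp-1})\subseteq\tau(J^{cp})\subseteq\tau(J^c)^{[p]}\subseteq J^{[p]}.\]
Hence $\tau(J^{c-1/p})=\tau(J^{cp-1})^{[1/p]}\subseteq(J^{[p]}:J)^{[1/p]}\neq S$, and $\fpt(J)\leq c-1/p$.
\end{proof}

\begin{remark}
The examples leave two questions open. We do not know whether the bounds on $\ell$ in Theorem \ref{thm:main}(3) are optimal. We also do not know whether $\fpt(J)\geq\fpt(I)$ always holds when $c=2$ and $\ell=3$.
\end{remark}

\end{document}
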